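\documentclass[final,1p,times,number]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\bd{{\bar d}}
\def\hb{{\hat\beta}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\begin{frontmatter}

\title{Parameterized Picard--Vessiot extensions and rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a field of algebraic functions in at least two parameters and let $X$ be a smooth projective variety over $k$. We prove that all parameterized linear differential systems over $k(X)$ have parameterized Picard--Vessiot extensions if and only if $X$ has a $k$-rational point. It is enough to test one explicit system, made of finitely many dilogarithms. Each parameterized Picard--Vessiot extension for this system determines a rational point, and all rational points occur. This is a finite analogue, in differential Galois theory, of Grothendieck's birational section conjecture. As applications, we show that the existence of a parameterized Picard--Vessiot extension is undecidable for the constant field $\C(s,t)$, and we give a topological criterion for a fibration over a base of dimension at least two to have a rational section.
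\end{abstract}

\begin{keyword}
Parameterized differential Galois theory\sep Rational point\sep Section conjecture\sep Dilogarithm
\MSC[2020] primary 12H05\sep secondary 14G05\sep 14F40\sep 12L05
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}

The Galois group of a linear differential equation is the symmetry group of its Picard--Vessiot extension, a field that is generated by the solutions and has no new constants. If the equation depends on parameters, one also adjoins the derivatives of the solutions with respect to the parameters. This gives the parameterized Picard--Vessiot (PPV) extensions of Cassidy and Singer~\cite{CS}. The constants now form a differential field $k$ of functions of the parameters, and PPV extensions always exist if $k$ is differentially closed.

The fields of constants that occur in practice, such as $\Q(s,t)$ or $\C(s,t)$, are not closed in any sense, and one wants to know when the Galois theory is available over them. Seidenberg~\cite{Sei} showed that there is a real difficulty even without parameters. Gillet, Gorchinskiy, and Ovchinnikov~\cite{GGO} proved that PPV extensions exist when $k$ is relatively differentially closed in the field of coefficients $K$. For the function field $K=k(X)$ of a variety, their result applies if the $k$-points of $X$ are Zariski dense \cite[Theorem~2.8(2)]{GGO}. Further existence theorems are due to Wibmer~\cite{Wib}, for one parameter and algebraically closed $k$, and to Le\'on S\'anchez with Nagloo~\cite{LSN} and with Pillay~\cite{LSP}. All these are sufficient conditions, and they leave open whether rational points are really needed.

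We give a necessary and sufficient condition when $k$ is a function field in at least two parameters and $X$ is smooth and projective, Theorem~\ref{thm-main}:
\begin{center}
\it all systems over $k(X)$ have PPV extensions if and only if $X(k)\ne\varnothing$.
\end{center}
The main part is the ``only if'' direction, which holds in a strong form. From the equations of $X$ we write down a single system, a direct sum of copies of the equation of the dilogarithm. Any PPV extension for this system determines a $k$-point of $X$, Theorem~\ref{thm-point}. The system is unipotent and isomonodromic, and it always has an ordinary Picard--Vessiot extension. Nevertheless, to find a PPV extension for it is to solve an arbitrary prescribed Diophantine problem. In particular, no algorithm decides whether a PPV extension exists, Theorem~\ref{thm-undec}.

PPV extensions correspond to differential fiber functors \cite[Theorem~5.5]{GGO}, and fiber functors are the Tannakian counterpart of sections of the fundamental group. Our results are therefore an analogue of Grothendieck's birational section conjecture. Bogomolov, Rovinsky, and Tschinkel~\cite{BRT} describe a Galois-theoretic criterion for the existence of a rational section of a fibration, over a base of dimension at least two, as the main open problem of birational anabelian geometry. We obtain such a criterion with differential Galois theory in place of the pro-$\ell$ theory. It involves only finitely many cup product equations on one open subset of $X$, and it also has a purely topological form, Theorem~\ref{thm-top}.

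The closest earlier work on the anabelian side is the following. Bogomolov and Tschinkel~\cite{BT1,BT2}, and the same authors with Rovinsky~\cite{BRT}, obtain field homomorphisms and valuations from homomorphisms of multiplicative groups that respect Steinberg relations or algebraic dependence. The idea of reading such relations as collinearities in a projective space is theirs. Their homomorphisms are defined on the whole multiplicative group and take values in a multiplicative group modulo constants. Ours are defined on a group that is finitely generated modulo $k^*$, and their values are arbitrary de Rham classes, so that even the integrality of residues has to be proved. A reconstruction theorem in characteristic $p$ that combines Steinberg relations with derivations is given in~\cite{OAI}. Bresciani~\cite{Bre} and Pop~\cite{Pop26} showed that Galois sections are geometric if they lift birationally after the adjunction of a variable. Small quotients of fundamental groups are known to control rational points over $p$-adic fields~\cite{Pop10}, over $\R$~\cite{Wic}, and for generic curves~\cite{Hain}, and topological versions of the section conjecture are studied in~\cite{Xu}. We do not use these results, and we prove nothing about profinite sections.

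Our method is as follows. Suppose that a field without new constants contains a logarithm of $u\in K^*$ relative to $k$. The derivatives of this logarithm with respect to the parameters differ from the expected ones by a closed form on $k$. This gives a class $\alpha(u)\in H^1_{dR}(k)$. If the field also contains a dilogarithm of $f$, then $\alpha(f)\cup\alpha(1-f)=0$. Mixed Hodge theory turns these identities into identities between differential forms. For the four functions $f$, $f-1$, $f-s$, $f-t$, where $s$ and $t$ are independent parameters, the identities say that four lines in the $1$-jet ring of $k$ meet pairwise. The lines are not coplanar, so they are concurrent, as in Desargues' theorem. Their common point is either at infinity or the jet of an element of $k$, which we call the value of $f$. Values respect sums and products, and so they define a point of $X$. For the converse we solve all systems formally at a rational point. This is a parameterized version of the tangential base points of Katz and Deligne~\cite{Katz,Del89}; compare with the parameterized formal classification in~\cite{Dre}.

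Section~\ref{sec-results} contains the precise statements. The classes $\alpha(u)$ are constructed in Section~\ref{sec-symbols}. Section~\ref{sec-jets} is the core of the paper and defines the values of functions. In Section~\ref{sec-points} we pass from values to rational points, and in Section~\ref{sec-formal} from rational points to PPV extensions. The main results are proved in Section~\ref{sec-proofs}. The appendix states the facts that we need about Hodge structures and formal solutions.

\section{Statement of the main results}\label{sec-results}

\subsection{The existence criterion}

Throughout the paper, $C$ is a field that admits an embedding into $\C$, and $k$ is a finitely generated extension of $C$ of \emph{transcendence degree at least two}. Without loss of generality, $C$ is algebraically closed in $k$. We put $D_k:=\Der_C(k,k)$. Fix $s,t\in k$ that are algebraically independent over $C$, and put
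$$
A:=\{0,1,s,t\}.
$$
Let $H^i(k)$ be the cohomology of the de Rham complex of $k$ over $C$, and let $[a]\in H^1(k)$ be the class of $d\log a=da/a$.

Let $(K,D_K)$ be a parameterized differential field over $(k,D_k)$. We write $d$ for the full differential and $\bd$ for the differential relative to $k$. By a \emph{module} we mean a finite-dimensional $D_{K/k}$-module, that is, an integrable system $\bd Y=BY$. These notions are recalled in Section~\ref{sec-notation}. The main example is $K=k(X)$ and $D_K=\Der_C(K,K)$, where $X$ is a geometrically integral variety over $k$.

\begin{definition}\label{def-symbol}
For $f\in K\setminus\{0,1\}$, the \emph{dilogarithm system} $M_f$ is
\begin{equation}\label{eq-dilog}
\bd y_1=y_2\,\bd\log f,\qquad \bd y_2=y_3\,\bd\log(1-f),\qquad \bd y_3=0.
\end{equation}
For a finite set $F\subset K\setminus\{0,1\}$, put $M_F:=\bigoplus_{f\in F}M_f$. Let $\Gamma_F\subset K^*$ be the subgroup generated by $k^*$ and the elements $f$ and $1-f$ with $f\in F$. An \emph{$F$-symbol} is a homomorphism $\alpha:\Gamma_F\to H^1(k)$ such that
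$$
\alpha(a)=[a]\quad(a\in k^*),\qquad \alpha(f)\cup\alpha(1-f)=0\quad(f\in F).
$$
\end{definition}

For a set $T\subset K$ containing $0$ and $1$, let $T^{(1)}$ be the set of all sums, differences, products, and quotients of two elements of $T$. Put $T^{(n+1)}:=(T^{(n)})^{(1)}$.

\begin{definition}\label{def-test}
Let $X\subset\PP^N_k$ be given by homogeneous equations $G_1,\dots,G_q$ and let $\xi=(x_0:\dots:x_N)\in X(K)$. Intersecting $X$ with a coordinate subspace, we assume that all $x_i$ are non-zero. Let $\Sigma\subset K$ be the finite set that consists of $A$, the coefficients of the $G_\nu$, the ratios $x_i/x_j$, and all intermediate results in a computation of the values $G_\nu(x_0/x_j,\dots,x_N/x_j)=0$ from these by additions and multiplications, for all $\nu$ and $j$. We call
$$
F:=\Sigma^{(4)}\setminus\{0,1\}
$$
a \emph{test set} for $(X,\xi)$.
\end{definition}

\begin{theorem}\label{thm-main}
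Let $X\subset \PP^N_k$ be a smooth projective geometrically integral variety, $K=k(X)$, and $D_K=\Der_C(K,K)$. Let $F$ be a test set for $X$ and its generic point. The following conditions are equivalent:
\begin{enumerate}
\item\label{m1} $X$ has a $k$-rational point;
\item\label{m2} all modules over $K$ become trivial over one $D_K$-field without new constants;
\item\label{m3} every module over $K$ has a PPV extension;
\item\label{m4} the module $M_F$ has a PPV extension;
\item\label{m5} there is an $F$-symbol.
\end{enumerate}
\end{theorem}

The rational point can be recovered from the extension. It is the point at which the logarithms in the extension are normalized to vanish.

\begin{theorem}\label{thm-point}
In the setting of Theorem~\ref{thm-main}, let $L$ be a PPV extension for $M_F$. There is a unique point $p=(p_0:\dots:p_N)\in X(k)$ such that
\begin{equation}\label{eq-base}
d\log\frac{x_i/x_j-a}{p_i/p_j-a}\in dL
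\end{equation}
whenever $p_j\ne0$, $a\in A$, and $p_i/p_j\neq a$. Every point of $X(k)$ is obtained from some $L$.
\end{theorem}

Rational points are necessary for every field of coefficients. The next result is a partial converse to \cite[Theorem~2.5]{GGO}.

\begin{theorem}\label{thm-general}
Let $(K,D_K)$ be any parameterized differential field over $(k,D_k)$.
\begin{enumerate}
\item If every module over $K$ has a PPV extension, then every projective $k$-variety with a $K$-point has a $k$-point.
\item Suppose that all systems $M_f$ are trivial over a $D_K$-field $L$ without new constants. Then there is a unique $k$-place $\pi:K\to k\cup\{\infty\}$ such that $d\log(u/\pi(u))\in dL$ whenever $\pi(u)\ne0,\infty$.
\end{enumerate}
\end{theorem}

These three theorems are proved in Section~\ref{sec-proofmain}.

\begin{example}
\hspace{0cm}
\begin{enumerate}
\item Let $X$ be a non-isotrivial curve of genus at least two. Then $X(k)$ is finite, so the hypothesis of \cite[Theorem~2.8(2)]{GGO} never holds. Theorem~\ref{thm-main} settles the existence problem for all such curves.
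\item Let $k=\Q(s,t)$ and let $X$ be Selmer's cubic $3x_0^3+4x_1^3+5x_2^3=0$. The system $M_F$ has no PPV extension. It acquires one when $\Q$ is replaced by $\R$ or by any $\Q_p$.
\end{enumerate}
\end{example}

\begin{remark}
The system $M_F$ always has an ordinary Picard--Vessiot extension, since it is solved by successively adjoining primitives. Thus the obstruction comes from the derivatives with respect to the parameters. With only one parameter we would have $H^2(k)=0$ and condition~\ref{m5} would be void. We make no claim about that case.
\end{remark}

\subsection{Applications}

\begin{theorem}\label{thm-undec}
Let $C$ be algebraically closed and $k=C(s,t)$. No algorithm decides whether a given module over a given function field $k(X)$ has a PPV extension. This is so already for varieties $X$ and systems $M_F$ defined over $\Q(s,t)$.
\end{theorem}

\begin{theorem}\label{thm-top}
Let $\mathcal X\to S$ be a smooth projective morphism of smooth irreducible complex varieties with connected fibers and $\dim S\geqslant2$. Let $F$ be a test set for the generic fiber and its generic point, and let $\mathcal U\subset\mathcal X$ be the open subset on which all $f\in F$ are regular and omit the values $0$ and $1$. Then $\mathcal X\to S$ has a rational section if and only if $\mathcal U(\C)\to S(\C)$ has a continuous section over some dense Zariski open subset of $S$.
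\end{theorem}

No choice of $\mathcal U$ gives such a criterion for $\dim S=1$. Indeed, over a small affine curve, $\mathcal U$ is a fiber bundle with connected fibers over a space that is homotopy equivalent to a graph, so it has a continuous section. Theorems~\ref{thm-undec} and~\ref{thm-top} are proved in Sections~\ref{sec-proofundec} and~\ref{sec-prooftop}.

\section{Dilogarithm systems and symbols}\label{sec-symbols}

\subsection{Notation}\label{sec-notation}

We use the definitions of \cite[Section~3]{GGO}. A parameterized differential field over $(k,D_k)$ is a field $K\supset k$ with a finite-dimensional $K$-space $D_K$ that has a Lie bracket and acts on $K$ by derivations, together with a compatible surjection $D_K\to K\otimes_kD_k$ whose kernel $D_{K/k}$ has the field of constants $k$. Let $\Omega$ denote the dual of $D$, with the same subscript. In particular, $\Omega_k=\Omega^1_{k/C}$. We have a de Rham complex $(\wedge^\bullet\Omega_K,d)$, which contains that of $k$, and an exact sequence
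\begin{equation}\label{eq-seq}
0\to K\otimes_k\Omega_k\to\Omega_K\to\Omega_{K/k}\to0.
\end{equation}
The relative differential $\bd$ is the composition of $d$ with the map to $\Omega_{K/k}$.

A \emph{$D_K$-field} is an extension $L\supset K$ to which the action of $D_K$ extends, so that $D_L=L\otimes_KD_K$. It has \emph{no new constants} if the kernel of $\bd$ on $L$ is $k$. In this case $L$ is again a parameterized differential field over $k$. A module is \emph{trivial over $L$} if it has a fundamental matrix with entries in $L$. A \emph{PPV extension} for a module is a $D_K$-field without new constants that is generated, as a $D_K$-field, by the entries of a fundamental matrix. Thus a module has a PPV extension if and only if it is trivial over some $D_K$-field without new constants.

The system~\eqref{eq-dilog} is integrable because
\begin{equation}\label{eq-steinberg}
d\log f\wedge d\log(1-f)=0.
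\end{equation}
For the same reason it remains integrable when $\bd$ is replaced by $d$, that is, it is isomonodromic.

\subsection{The symbol of a PPV extension}

Let $L$ be a $D_K$-field without new constants.

\begin{lemma}\label{lem-const}
If $\eta\in L\otimes_k\Omega_k$ and $d\eta\in\wedge^2\Omega_k$, then $\eta\in\Omega_k$.
\end{lemma}
\begin{proof}
Write $\eta=\sum_jh_j\,dt_j$, where the $t_j$ form a transcendence basis of $k$ over $C$. Contracting $d\eta=\sum_j dh_j\wedge dt_j$ with $\partial\in D_{L/k}$, we get $\sum_j\partial(h_j)\,dt_j=0$. Hence $\bd h_j=0$ and $h_j\in k$.
\end{proof}

\begin{proposition}\label{prop-symbol}
Suppose that $M_F$ is trivial over $L$. Then for each $u\in\Gamma_F$ there is $\ell_u\in L$ with $\bd\ell_u=\bd\log u$. The form $d\log u-d\ell_u$ is closed and belongs to $\Omega_k$, and its class $\alpha_L(u)$ defines an $F$-symbol $\alpha_L$. For $c\in k^*$, we have
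\begin{equation}\label{eq-equiv}
\alpha_L(u)=[c]\quad\Longleftrightarrow\quad d\log(u/c)\in dL.
\end{equation}
\end{proposition}
\begin{proof}
Let $f\in F$. The solutions of~\eqref{eq-dilog} form a three-dimensional $k$-space that spans $L^3$. The coordinate $y_3$ is a non-zero $k$-valued functional on this space, and $y_2$ is a non-zero $k$-valued functional on its kernel. Hence there are solutions $(\ell,1,0)$ and $(\mu,\ell',1)$, which means that
$$
\bd\ell=\bd\log f,\qquad\bd\ell'=\bd\log(1-f),\qquad\bd\mu=\ell'\,\bd\log f.
$$
Since we may take $\ell_a=0$ for $a\in k^*$, the element $\ell_u$ exists for all $u\in\Gamma_F$. It is unique up to adding an element of $k$. The closed form $d\log u-d\ell_u$ lies in $L\otimes_k\Omega_k$ by~\eqref{eq-seq} for $L$, and so in $\Omega_k$ by Lemma~\ref{lem-const}. Its class does not depend on the choice of $\ell_u$. It is now clear that $\alpha_L$ is a homomorphism, that $\alpha_L(a)=[a]$, and that~\eqref{eq-equiv} holds.

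Put $\omega:=d\log f-d\ell$, $\omega':=d\log(1-f)-d\ell'$, and
$$
\eta:=d\mu-\ell'\,d\log f+\ell\,\omega'\in L\otimes_k\Omega_k.
$$
Using~\eqref{eq-steinberg}, we find
$$
d\eta=\big(\omega'-d\log(1-f)\big)\wedge d\log f+(d\log f-\omega)\wedge\omega'=-\omega\wedge\omega'.
$$
By Lemma~\ref{lem-const}, $\eta\in\Omega_k$. Thus $\alpha_L(f)\cup\alpha_L(1-f)=0$ in $H^2(k)$.
\end{proof}

\section{Jet rings and Desargues' theorem}\label{sec-jets}

Fix an embedding $C\subset\C$ and put $k':=\Frac(\C\otimes_Ck)$ and $\Omega:=\Omega^1_{k'/\C}$. In this section, $\Sigma\subset K$ is any finite set containing $A$, $F:=\Sigma^{(4)}\setminus\{0,1\}$, and $\Gamma:=\Gamma_F$. Note that $\Sigma^{(4)}\subset\Gamma\cup\{0\}$. We fix a \emph{symbol in forms}, by which we mean a homomorphism $\beta:\Gamma\to\Omega$ with values in closed forms such that
$$
\beta(a)=d\log a\quad(a\in k^*),\qquad\beta(f)\wedge\beta(1-f)=0\quad(f\in F).
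$$

\subsection{Linear algebra in the jet ring}

Let $P:=k'\oplus\Omega$ be the $1$-jet ring \cite[Section~3.6]{GGO}. It is a $k'$-algebra in which $\Omega$ is an ideal of square zero, and
$$
r:k'\to P,\qquad r(y):=(y,dy),
$$
is an injective ring homomorphism. Linear algebra in $P$ always refers to the $k'$-algebra structure, not to $r$. Since $ds\wedge dt\ne0$, the four points $r(a)$, $a\in A$, are affinely independent.

\begin{lemma}\label{lem-wedge}
Let $i\in\{1,2\}$, $w\in\wedge^iP$, $b\in k'^*$, and $h\in k'$. If $w\wedge r(b(h-a))=0$ for $i+2$ elements $a\in A$, then $w=0$.
\end{lemma}
\begin{proof}
The element $r(b)$ is a unit of $P$. Taking differences, we obtain $i+1$ linearly independent vectors $v$ with $w\wedge v=0$. This is impossible for a non-zero $w\in\wedge^iP$.
\end{proof}

Put $\hb(u):=(1,\beta(u))\in P$ for $u\in\Gamma$, and $\hb(0):=0$. The map $\hb$ is multiplicative, and $r(a)=a\hb(a)$ for $a\in k$. We claim that
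\begin{equation}\label{eq-three}
\hb(w)\wedge\hb(u)\wedge\hb(w-u)=0\qquad\text{for all }u,w\in\Sigma^{(3)}.
\end{equation}
We may assume that $u$, $w$, and $w-u$ are non-zero. Then $f:=u/w\in F$, and the left-hand side is equal to $\hb(w)\wedge\beta(f)\wedge\beta(1-f)$, which proves the claim.

For $u\in\Gamma\cup\{0\}$ and $y\in k'$, write
$$
u\sim y\qquad\text{if}\qquad r(y)\in k'\hb(u).
$$
Explicitly, either $y=0$, or $u\neq0$ and $\beta(u)=d\log y$. We have $a\sim a$ for $a\in k$. If $u\sim y$ and $u'\sim y'$, then $uu'\sim yy'$.

\subsection{The value of a function}

\begin{proposition}\label{prop-value}
For each $f\in\Sigma^{(2)}$, exactly one of the following holds:
\begin{enumerate}
\item\label{v1} there is $g\in k'$ such that $f-a\sim g-a$ for all $a\in A^{(1)}$;
\item\label{v2} $f\notin k$, and $\beta(f-a)=\beta(f)$ for all $a\in A^{(1)}$.
\end{enumerate}
If $g'\in k'$ and $f-a\sim g'-a$ for three elements $a\in A$, then case~\ref{v1} holds and $g'=g$.
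\end{proposition}
\begin{proof}
If $f\in k$, then case~\ref{v1} holds with $g=f$. Suppose that $f\notin k$. For $a\in A^{(1)}$, put $\beta_a:=\beta(f-a)$ and consider the affine line
$$
\mathfrak l_a:=r(a)+k'(1,\beta_a)\subset P.
$$
Let $a\ne b$. By~\eqref{eq-three} with $u=f-a$ and $w=f-b$, the vectors $(1,\beta_a)$, $(1,\beta_b)$, and $r(a)-r(b)$ are linearly dependent. Hence $\mathfrak l_a$ and $\mathfrak l_b$ are coplanar, so they meet in the projective closure of $P$. On the other hand, the lines do not all lie in one plane, because they contain four affinely independent points.

It follows that all the lines pass through one point. Indeed, take two distinct lines of the family, meeting at a point $Q$ and spanning a plane $\Pi$. A line of the family that is not contained in $\Pi$ meets $\Pi$ in at most one point and meets both chosen lines, so it passes through $Q$. There is such a line, and every line of the family contained in $\Pi$ meets it, necessarily at $Q$.

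If $Q$ is at infinity, then all $\beta_a$ are equal and case~\ref{v2} holds. Otherwise $Q=(g,\gamma)\in P$, and
\begin{equation}\label{eq-Q}
\gamma-da=(g-a)\beta_a\qquad\text{for all }a\in A^{(1)}.
\end{equation}
Put $\delta:=dg-\gamma$, so that $dg-da=\delta+(g-a)\beta_a$. Since $\beta_a$ is closed, differentiation of~\eqref{eq-Q} gives
$$
d\gamma=(dg-da)\wedge\beta_a=\delta\wedge\beta_a.
$$
Multiplying by $g-a$, we get $(g-a)\,d\gamma=\delta\wedge(\gamma-da)$. Subtracting this from the same identity for $a=0$, we obtain
$$
a\,d\gamma=\delta\wedge da.
$$
For $a=1$ this says that $d\gamma=0$. For $a=s$ and $a=t$ it then says that $\delta\wedge ds=\delta\wedge dt=0$. Therefore $\delta=0$, and~\eqref{eq-Q} becomes $r(g-a)=(g-a)\hb(f-a)$. This is case~\ref{v1}.

Now let $f-a\sim g'-a$ for three elements $a\in A$. In case~\ref{v2} we would have $\hb(f)\wedge r(g'-a)=0$ for these $a$, contrary to Lemma~\ref{lem-wedge}. In case~\ref{v1}, the vectors $r(g-a)$ and $r(g'-a)$ are both multiples of $\hb(f-a)$. Thus $r(g-g')\wedge r(g'-a)=0$, and $g=g'$ by Lemma~\ref{lem-wedge}. This also shows that the two cases exclude each other.
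\end{proof}

\begin{definition}
The \emph{value} of $f\in\Sigma^{(2)}$ is $\pi(f):=g$ in case~\ref{v1} and $\pi(f):=\infty$ in case~\ref{v2}.
\end{definition}

\subsection{Sums and products}

\begin{lemma}\label{lem-test}
Let $f\in\Sigma^{(2)}$, $g,h\in k'$, and $b\in k'^*$. Suppose that for all $a,c\in A$ there is a decomposition $f-c=u+v$ with
$$
u\in\Sigma^{(3)},\qquad u\sim b(h-a),\qquad v\sim g-c-b(h-a).
$$
Then $\pi(f)=g$.
\end{lemma}
\begin{proof}
Fix $c\in A\setminus\{f\}$. By~\eqref{eq-three} with $w=f-c$, we have
$$
\hb(f-c)\wedge r(g-c)\wedge r(b(h-a))=0\qquad\text{for all }a\in A.
$$
By Lemma~\ref{lem-wedge}, $\hb(f-c)\wedge r(g-c)=0$. As $\hb(f-c)\ne0$, this means that $f-c\sim g-c$. There are at least three such $c$, so Proposition~\ref{prop-value} applies.
\end{proof}

\begin{proposition}\label{prop-place}
The value has the following properties:
\begin{enumerate}
\item\label{p1} $\pi(a)=a$ for $a\in\Sigma^{(2)}\cap k$;
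\item\label{p2} if $f_1,f_2\in\Sigma$ have finite values $g_1,g_2$, then $\pi(f_1+f_2)=g_1+g_2$ and $\pi(f_1f_2)=g_1g_2$;
\item\label{p3} if $f\in\Sigma$ and $\pi(f)=\infty$, then $\pi(1/f)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have already seen~\ref{p1}. For~\ref{p2}, we first prove two slightly more general statements about functions $f_1,f_2$ with finite values $g_1,g_2$.

Suppose that $f_1$, $f_2$, and $f_1+f_2$ belong to $\Sigma^{(2)}$. For $a,c\in A$ we have $c-a\in A^{(1)}$ and
$$
f_1+f_2-c=(f_1-a)+\big(f_2-(c-a)\big).
$$
Lemma~\ref{lem-test} with $b=1$ and $h=g_1$ gives $\pi(f_1+f_2)=g_1+g_2$.

Suppose that $f_1,f_2\in\Sigma^{(1)}$ and $g_2\ne0$. We have
$$
f_1f_2-c=(f_1-a)f_2+(af_2-c).
$$
The first summand lies in $\Sigma^{(3)}$ and satisfies $(f_1-a)f_2\sim(g_1-a)g_2$. Further, $af_2-c\sim ag_2-c$. This is clear for $a=0$, and for $a\ne0$ it follows from $af_2-c=a(f_2-c/a)$ and $c/a\in A^{(1)}$. Lemma~\ref{lem-test} with $b=g_2$ and $h=g_1$ gives $\pi(f_1f_2)=g_1g_2$.

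It remains to treat products for $f_1,f_2\in\Sigma$ with $g_2=0$. By the two cases above, the elements $f_2+1$, $f_1(f_2+1)$, and $f_1\cdot(-1)$ have the values $1$, $g_1$, and $-g_1$. Adding the last two, we get $\pi(f_1f_2)=0$.

For~\ref{p3}, let $a\in\{1,s,t\}$. Then $1/f-a=-a(f-1/a)/f$ and $\beta(f-1/a)=\beta(f)$. Hence $1/f-a\sim-a$, and $\pi(1/f)=0$ by Proposition~\ref{prop-value}.
\end{proof}

\section{From symbols to rational points}\label{sec-points}

\subsection{Descent of values}

Let $\Sigma$ and $F$ be as in Section~\ref{sec-jets}, and let $\alpha$ be an $F$-symbol. Let $H^i(k')$ be the de Rham cohomology of $k'$ over $\C$.

The map $H^1(k)\to H^1(k')$ is injective. Indeed, let $\eta\in\Omega_k$ be regular on a smooth affine model $S$ of $k$ over $C$, and let $\eta=dh$ with $h\in k'$. Then $h$ has no poles on $S_\C$, so $h\in\C\otimes_C\mathcal O(S)$. Applying a $C$-linear retraction $\C\to C$, we see that $\eta$ is exact in $k$. We therefore regard $\alpha$ as a map to $H^1(k')$.

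Lemma~\ref{lem-hodge} in the appendix provides maps $\lambda,\lambda^*:H^1(k')\to\Omega$ such that
$$
\beta:=\lambda\circ\alpha\qquad\text{and}\qquad\beta^*:=\lambda^*\circ\alpha
$$
are symbols in forms. Let $\pi$ and $\pi^*$ be the corresponding value maps.

\begin{proposition}\label{prop-descent}
Let $f\in\Sigma^{(2)}$ have a finite value $g=\pi(f)$. Then $g\in k$, and
\begin{equation}\label{eq-class}
\alpha(f-a)=[g-a]\in H^1(k)\qquad\text{for all }a\in A\setminus\{g\}.
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $f\notin k$. Put $g^*:=\pi^*(f)$. For $a\in A\setminus\{g\}$, the class
$$
y_a:=\alpha(f-a)-[g-a]\in H^1(k')
$$
is in the kernel of $\lambda$. By Lemma~\ref{lem-hodge}, the form
$$
\eta_a:=\lambda^*(y_a)=\beta^*(f-a)-d\log(g-a)
$$
is holomorphic on a smooth projective model of $k'$. Recall that a holomorphic form of the type $d\log u$ is zero, as $u$ has no zeros or poles.

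Suppose that $g^*=\infty$. Then $\eta_b-\eta_a=d\log\big((g-a)/(g-b)\big)$, so this form vanishes. Thus the vectors $r(g-a)$, $a\in A$, are multiples of one non-zero vector, contrary to Lemma~\ref{lem-wedge}. Hence $g^*\in k'$.

For $a\in A\setminus\{g,g^*\}$, we have $\eta_a=d\log\big((g^*-a)/(g-a)\big)$. Therefore $\eta_a=0$ and $r(g^*-a)\wedge r(g-a)=0$. The last equality is trivially true for $a\in\{g,g^*\}$. So $r(g^*-g)\wedge r(g-a)=0$ for all $a\in A$, and $g^*=g$ by Lemma~\ref{lem-wedge}. We conclude that $\eta_a=0$ for all $a\ne g$, and then $y_a=0$ by Lemma~\ref{lem-hodge}. This proves~\eqref{eq-class} in $H^1(k')$.

The group $\Aut(\C/C)$ acts on $k'$ with fixed field $k$. It also acts on the de Rham complex of $k'$, and it fixes the image of $H^1(k)$. Applying $\sigma\in\Aut(\C/C)$ to~\eqref{eq-class}, we get $\alpha(f-a)=[\sigma g-a]$. Applying $\lambda$, we get $f-a\sim\sigma g-a$ for at least three elements $a\in A$. By Proposition~\ref{prop-value}, $\sigma g=g$. Hence $g\in k$, and~\eqref{eq-class} holds in $H^1(k)$ by injectivity.
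\end{proof}

\subsection{The point defined by a symbol}

\begin{proposition}\label{prop-point}
Let $F$ be a test set for $(X,\xi)$ as in Definition~\ref{def-test}, and let $\alpha$ be an $F$-symbol. There is a unique point $p\in X(k)$ such that
\begin{equation}\label{eq-point}
\alpha(x_i/x_j-a)=[p_i/p_j-a]
\end{equation}
whenever $p_j\ne0$, $a\in A$, and $p_i/p_j\ne a$.
\end{proposition}
\begin{proof}
Write $i\preceq j$ if $\pi(x_i/x_j)\ne\infty$. This relation is total by Proposition~\ref{prop-place}(\ref{p3}) and transitive by Proposition~\ref{prop-place}(\ref{p2}). Choose a maximal index $j$ and put $p_i:=\pi(x_i/x_j)$. Then $p_j=1$, and $p_i\in k$ by Proposition~\ref{prop-descent}. Applying Proposition~\ref{prop-place} to each step in the computation of $G_\nu(x_0/x_j,\dots,x_N/x_j)$, we obtain
$$
G_\nu(p_0,\dots,p_N)=\pi(0)=0.
$$
Thus $p\in X(k)$. By multiplicativity, $p$ does not depend on the choice of the maximal index.

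If $p_{j'}\ne0$, then $j\preceq j'$ by Proposition~\ref{prop-place}(\ref{p3}). So $j'$ is also maximal and $\pi(x_i/x_{j'})=p_i/p_{j'}$. Now~\eqref{eq-point} follows from~\eqref{eq-class}.

Let $p'$ be another point satisfying~\eqref{eq-point}, and let $p'_j\ne0$. Applying $\lambda$ and the last assertion of Proposition~\ref{prop-value}, we get $\pi(x_i/x_j)=p'_i/p'_j$ for all $i$. Hence $j$ is maximal and $p'=p$.
\end{proof}

\section{Formal solutions with parameters}\label{sec-formal}

A given module may be singular at all rational points of $X$, and the singularities may be irregular. We therefore need formal solutions that carry an action of the parametric derivations and introduce no algebraic constants.

Let $\kappa$ be a field of characteristic zero with a finite set $\Delta$ of commuting derivations. Let $\Delta$ act on $\kappa((z))$ through the coefficients, and put $\theta:=z\,d/dz$.

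\begin{proposition}\label{prop-laurent}
There are fields $\mathcal L(\kappa)\supset\kappa((z))$, to which $\Delta\cup\{\theta\}$ extends as a set of commuting derivations, with the following properties:
\begin{enumerate}
\item\label{l1} the field of $\theta$-constants of $\mathcal L(\kappa)$ is $\kappa$;
\item\label{l2} every system $\theta y=By$ over $\kappa((z))$ has a fundamental matrix over $\mathcal L(\kappa)$;
\item\label{l3} for an embedding of $\Delta$-fields $\kappa\subset\kappa'$, the embedding $\kappa((z))\subset\kappa'((z))$ extends to a differential embedding $\mathcal L(\kappa)\subset\mathcal L(\kappa')$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the ring $\mathcal R=\mathcal R(\kappa)$ from \ref{app-formal}. Each $\partial\in\Delta$ extends uniquely to $\bar\kappa$, and then to $\mathcal P$ through the coefficients. Put
$$
\partial\ell:=0,\qquad\partial\,\mathrm e(h):=\partial(h)\,\mathrm e(h).
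$$
This respects the defining relations of $\mathcal R$, since $\partial(a\ell)=0$ for $a\in\Q$. The derivations in $\Delta\cup\{\theta\}$ commute on $\mathcal P[\ell]$ and act on the elements $\mathrm e(h)$ by the same rule. Hence they commute on $\mathcal R$.

The group $G:=\Gal(\bar\kappa/\kappa)$ acts on $\mathcal P[\ell]$ through the coefficients, and on $\mathcal R$ by $\sigma\,\mathrm e(h):=\mathrm e(\sigma h)$. The action commutes with all the derivations, and every element has an open stabilizer. Put
$$
\mathcal L(\kappa):=\Frac(\mathcal R)^G.
$$
Its $\theta$-constants are $\bar\kappa^G=\kappa$. The solutions over $\Frac(\mathcal R)$ of a system of size $n$ over $\kappa((z))$ form an $n$-dimensional $\bar\kappa$-space with a continuous semilinear action of $G$. By Galois descent, this space has a $G$-invariant basis, which proves~\ref{l2}.

For~\ref{l3}, choose an embedding $\bar\kappa\subset\bar\kappa'$. It induces a differential homomorphism $\mathcal R(\kappa)\to\mathcal R(\kappa')$, which is injective by the description of bases in \ref{app-formal}. This homomorphism is equivariant with respect to $\Gal(\bar\kappa'/\kappa')\to\Gal(\bar\kappa/\kappa)$, so it maps invariant fractions to invariant fractions.
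\end{proof}

\begin{proposition}\label{prop-universal}
In the setting of Theorem~\ref{thm-main}, let $p\in X(k)$. There is a $D_K$-field $L_p$ without new constants over which all modules are trivial, and such that $d\log(u/u(p))\in dL_p$ for every unit $u$ of $\mathcal O_{X,p}$.
\end{proposition}
\begin{proof}
Let $z_1,\dots,z_n$ be local parameters at $p$ and let $t_1,\dots,t_m$ be a transcendence basis of $k$ over $C$. The commuting derivations $\theta_i:=z_i\partial_{z_i}$ and $\partial_{t_j}$ form a basis of $D_K$, and the $\theta_i$ form a basis of $D_{K/k}$. Put $k_0:=k$ and $k_i:=k_{i-1}((z_i))$. The Taylor expansion $\mathcal O_{X,p}\subset k[[z_1,\dots,z_n]]$ gives an embedding $K\subset k_n$. It commutes with all the derivations, because it does so on $k(z_1,\dots,z_n)$, over which $K$ is algebraic.

Define $L_0:=k$ and $L_i:=\mathcal L(L_{i-1})$, where we use the variable $z_i$ and let $\Delta$ consist of the $\partial_{t_j}$ and $\theta_1,\dots,\theta_{i-1}$. Then $k_i\subset L_i$. By Proposition~\ref{prop-laurent}(\ref{l1}) and induction, the common constants of $\theta_1,\dots,\theta_i$ in $L_i$ form the field $k$.

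We show by induction that every integrable $(\theta_1,\dots,\theta_i)$-module $M$ over $k_i$ is trivial over $L_i$. Let $M'$ be the kernel of $\theta_i$ on $\mathcal L(k_{i-1})\otimes_{k_i}M$. By Proposition~\ref{prop-laurent}(\ref{l1}),(\ref{l2}), it is a $k_{i-1}$-space with
$$
\mathcal L(k_{i-1})\otimes_{k_{i-1}}M'=\mathcal L(k_{i-1})\otimes_{k_i}M.
$$
Since the derivations commute, $M'$ is an integrable $(\theta_1,\dots,\theta_{i-1})$-module over $k_{i-1}$. So $L_{i-1}\otimes M'$ has a horizontal basis. By Proposition~\ref{prop-laurent}(\ref{l3}), $\mathcal L(k_{i-1})\subset L_i$, and this basis is a horizontal basis of $L_i\otimes M$.

Put $L_p:=L_n$. If $u$ is a unit at $p$, then $u/u(p)$ is a power series with constant term $1$, and its logarithm belongs to $k[[z_1,\dots,z_n]]\subset L_p$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Proofs of Theorems~\ref{thm-main}, \ref{thm-point}, and~\ref{thm-general}}\label{sec-proofmain}

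\begin{proof}[Proof of Theorem~\ref{thm-main}]
The implication \ref{m1}$\Rightarrow$\ref{m2} is Proposition~\ref{prop-universal}, and \ref{m2}$\Rightarrow$\ref{m3}$\Rightarrow$\ref{m4} is immediate. The implications \ref{m4}$\Rightarrow$\ref{m5} and \ref{m5}$\Rightarrow$\ref{m1} are Propositions~\ref{prop-symbol} and~\ref{prop-point}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-point}]
By~\eqref{eq-equiv}, condition~\eqref{eq-base} is condition~\eqref{eq-point} for $\alpha_L$. So $p$ exists and is unique by Proposition~\ref{prop-point}.

Conversely, let $p\in X(k)$ and let $L\subset L_p$ be the PPV extension for $M_F$ inside the field from Proposition~\ref{prop-universal}. Let $u=x_i/x_j-a$ be as in~\eqref{eq-base}. Then $u$ is a unit at $p$, so $d\log(u/u(p))=d\ell$ for some $\ell\in L_p$. The element $\ell-\ell_u$ is killed by $\bd$ and hence lies in $k$. Therefore $\ell\in L$, and $p$ is the point attached to $L$.
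\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Sections~\ref{sec-symbols}--\ref{sec-points} apply to any $K$. Thus the first assertion follows from Propositions~\ref{prop-symbol} and~\ref{prop-point}.

In the second assertion, $\alpha_L$ is defined on the whole of $K^*$ and restricts to an $F$-symbol for every $F$. The value $\pi(f)$ depends only on the classes $\alpha_L(f-a)$, not on the set $\Sigma$. By Propositions~\ref{prop-place} and~\ref{prop-descent}, the elements with finite values form a valuation ring containing $k$, and $\pi$ is a $k$-place with residue field $k$. The required property is~\eqref{eq-class} for $a=0$ together with~\eqref{eq-equiv}.

Let $\pi'$ be another place with this property. If $\pi'(f)=g\ne\infty$, then $f-a\sim g-a$ for all $a\in A$, and $\pi(f)=g$ by Proposition~\ref{prop-value}. If $\pi'(f)=\infty$, we apply the same argument to $1/f$. Hence $\pi'=\pi$.
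\end{proof}

\subsection{Proof of Theorem~\ref{thm-undec}}\label{sec-proofundec}

A test set can be computed from the equations of $X$. By Theorem~\ref{thm-main}, it is therefore enough to show that no algorithm decides whether a smooth projective geometrically integral variety over $\Q(s,t)$ has a $k$-point. Kim and Roush~\cite{KR} proved this for arbitrary varieties; see also~\cite{Eis}. We adapt their construction so that it produces smooth projective ones.

Let $E$ be the elliptic curve $y^2=x^3+x+1$. Its $j$-invariant $6912/31$ is not an integer, so $E$ has no complex multiplication. Put $l:=C(E\times E)$, and let $T_1,T_2\in E(l)$ be the two projections. We regard $l$ as an extension of $k$ of degree four by means of $s=x(T_1)$ and $t=x(T_2)$. We have
$$
E(l)=E(C)\oplus\Z T_1\oplus\Z T_2.
$$
Let $\nu:E(l)\to\Z^2$ be the projection, and put $e_i:=\nu(T_i)$. The following lemma is a variant of the main step in~\cite{KR,Eis}.

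\begin{lemma}\label{lem-conic}
Let $Q,R\in E(l)$ be such that $\nu(Q)$ and $\nu(R)$ are non-zero. The conic $x(Q)w_1^2+x(R)w_2^2=w_0^2$ has an $l$-point if and only if $\det(\nu(Q),\nu(R))=0$.
\end{lemma}
\begin{proof}
If the determinant vanishes, then $Q$ and $R$ factor through one homomorphism $E\times E\to E$. The conic is then defined over the function field of a curve over $C$, and it has a point by Tsen's theorem.

Otherwise $(Q,R):E\times E\to E\times E$ is finite \'etale. The function $x$ on $E$ has simple zeros. So $x(Q)$ vanishes to order one along a curve $Z$, and $R|_Z:Z\to E$ is finite \'etale. Hence $x(R)|_Z$ has simple zeros and is not a square. Take a solution in the discrete valuation ring of $Z$. Reduction shows that $w_0$ and $w_2$ vanish on $Z$, and then so does $w_1$. Thus there is no primitive solution.
\end{proof}

By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mat}, no algorithm decides the solvability in integers $z_1,\dots,z_n$ of a system of equations of the types
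$$
z_i=1,\qquad z_i+z_j=z_h,\qquad z_iz_j=z_h.
$$
Given such a system, introduce unknown vectors $u_i,v_i\in\Z^2$. The conditions
$$
\det(e_1+2u_i,e_1)=\det(e_2+2v_i,e_2)=\det(e_1+e_2+2u_i+2v_i,\,e_1+e_2)=0
$$
say that $u_i=z_ie_1$ and $v_i=z_ie_2$ for some $z_i\in\Z$. Under these conditions, the three types of equations are respectively equivalent to
\begin{gather*}
\det(e_2+2u_i-2e_1,\,e_2)=0,\qquad\det(e_2+2u_i+2u_j-2u_h,\,e_2)=0,\\
\det(e_2+2u_i,\;e_2+2u_i+2v_j+4u_h)=0.
\end{gather*}
Every vector in these determinants is non-zero modulo $2$, for all values of the unknowns.

Put $B:=E_l^{2n}$, with coordinates $U_i$ and $V_i$. Replacing $e_i,u_i,v_i$ by $T_i,U_i,V_i$, we turn each of the above vectors into a morphism $Q:B\to E_l$ such that $\nu(Q(b))\ne0$ for all $b\in B(l)$. Let $B^0\subset B$ be the open subset on which all the functions $x(Q)$ are regular and non-zero. Then $B^0(l)=B(l)$.

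Each determinant defines a smooth conic bundle over $B^0$, as in Lemma~\ref{lem-conic}. Let $W^0\to B^0$ be the fiber product of these bundles. It is smooth and geometrically integral, and it has an $l$-point if and only if the system has an integer solution. Take the closure of $W^0$ in $B\times\PP^2\times\dots\times\PP^2$ and resolve its singularities without changing $W^0$. This can be done algorithmically~\cite{BM}. We obtain a smooth projective variety $W\to B$ in which the preimage of $B^0$ is $W^0$. Hence $W(l)=W^0(l)$.

Finally, let $X$ be the Weil restriction of $W$ from $l$ to $k$. It is smooth, projective, and geometrically integral, and $X(k)=W(l)$. The whole construction is effective and is defined over $\Q(s,t)$. This proves Theorem~\ref{thm-undec}.\qed

\subsection{Proof of Theorem~\ref{thm-top}}\label{sec-prooftop}

Put $k:=\C(S)$ and let $X$ be the generic fiber. We may assume that $\dim X>0$. By Grothendieck's comparison theorem~\cite{Gro}, $H^\bullet(k)$ is the direct limit of the rings $H^\bullet(S'(\C),\C)$ over the dense affine open subsets $S'\subset S$.

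Let $\sigma$ be a continuous section of $\mathcal U$ over a dense Zariski open subset. Each $u\in\Gamma_F$ is an invertible function on the part of $\mathcal U$ that lies over a sufficiently small $S'$. Let $\alpha(u)\in H^1(k)$ be the pull-back of the class of $d\log u$ by $\sigma$. Since $\sigma$ is a section, $\alpha(a)=[a]$ for $a\in k^*$. By~\eqref{eq-steinberg}, $\alpha$ is an $F$-symbol. Hence $X(k)\ne\varnothing$ by Theorem~\ref{thm-main}.

Conversely, let $p\in X(k)$. Choose a non-zero $h\in\mathcal O_{X,p}$ that vanishes on the complement of $\mathcal U$ near $p$. Choose local parameters $z_1,\dots,z_n$ at $p$ such that the leading form of $h$ does not vanish at $(1,0,\dots,0)$. On the curve $z_2=\dots=z_n=0$, the function $h$ is a power of $z_1$ times a unit at $p$.

After shrinking $S$, we may assume that $p$ is a section of $\mathcal X\to S$, that the $z_i$ are relative \'etale coordinates along this section, and that the above properties of $h$ hold in a neighborhood of it. The $z_i$ then identify a neighborhood of $p(S(\C))$ with a neighborhood of the zero section in $S(\C)\times\C^n$. By a partition of unity, there is a continuous function $\varepsilon:S(\C)\to\R_{>0}$ so small that $b\mapsto(b,\varepsilon(b),0,\dots,0)$ takes values in this neighborhood and avoids the zeros of $h$. This is a continuous section of $\mathcal U$.\qed

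\appendix
\section{Background}

\subsection{Mixed Hodge structures}\label{app-hodge}

Let $S$ be a smooth complex variety and let $\bar S$ be a smooth projective compactification whose boundary $Z$ has normal crossings. We use the following results of Deligne~\cite{Del71,Del74}; see also \cite[Chapters~3--5]{PS}.
\begin{enumerate}
\item The group $H^n(S,\C)$ carries a functorial mixed Hodge structure, and the cup product is a morphism of mixed Hodge structures.
\item There is a decomposition $H^n(S,\C)=\bigoplus I^{p,q}$, with $0\leqslant p,q\leqslant n\leqslant p+q$, which is functorial and compatible with products. The Hodge filtration is $F^j=\bigoplus_{p\geqslant j}I^{p,q}$.
\item Global logarithmic forms are closed, and the map $H^0(\bar S,\Omega^n(\log Z))\to F^nH^n(S,\C)$ is an isomorphism.
\item For $n=1$, the summands $I^{1,0}$ and $I^{0,1}$ are the Hodge components of $H^1(\bar S,\C)$.
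\end{enumerate}

\begin{lemma}\label{lem-hodge}
Let $k'$ be a finitely generated extension of $\C$. There are additive maps $\lambda$ and $\lambda^*$ from $H^1(k')$ to the closed forms in $\Omega^1_{k'/\C}$ such that:
\begin{enumerate}
\item $\lambda[u]=\lambda^*[u]=d\log u$ for all $u\in k'^*$;
\item if $x\cup y=0$, then $\lambda(x)\wedge\lambda(y)=0$ and $\lambda^*(x)\wedge\lambda^*(y)=0$;
\item if $\lambda(y)=0$, then $\lambda^*(y)$ is holomorphic on a smooth projective model of $k'$, and it vanishes only if $y=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a smooth affine model $S$ of $k'$, let $\lambda_n$ be the projection of $H^n(S,\C)$ onto $F^n$ along the sum of the $I^{p,q}$ with $p<n$. We regard its values as logarithmic forms. Since the decomposition is multiplicative, $\lambda_2(x\cup y)=\lambda_1(x)\wedge\lambda_1(y)$. These maps are compatible with shrinking $S$. By the comparison theorem~\cite{Gro}, $\lambda_1$ defines a map $\lambda$ on $H^1(k')$.

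Put $\lambda^*(y):=\lambda(-\bar y)$, where the bar is complex conjugation on Betti cohomology. The class $[u]$ lies in $F^1$ and has purely imaginary periods, which gives the first property. The second one follows from the multiplicativity of the projections and of conjugation. If $\lambda(y)=0$, then $y\in H^{0,1}(\bar S)$ for some $S$. Hence $-\bar y$ is the class of a holomorphic form on $\bar S$, and this form is $\lambda^*(y)$.
\end{proof}

\subsection{Formal solutions}\label{app-formal}

Let $\kappa$ be a field of characteristic zero. Let $\mathcal P$ be the union of the fields $\kappa_1((z^{1/e}))$ over all finite extensions $\kappa_1\subset\bar\kappa$ of $\kappa$ and all $e\geqslant1$. It is an algebraic closure of $\kappa((z))$. Let $\ell$ be a variable and put
$$
\mathcal H:=\bar\kappa\,\ell\oplus\bigcup_e z^{-1/e}\,\bar\kappa[z^{-1/e}]\subset\mathcal P[\ell].
$$
Let $\mathcal R(\kappa)$ be the $\mathcal P[\ell]$-algebra generated by symbols $\mathrm e(h)$, $h\in\mathcal H$, with the relations
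$$
\mathrm e(h+h')=\mathrm e(h)\,\mathrm e(h'),\qquad\mathrm e(a\ell)=z^a\quad(a\in\Q).
$$
It is free over $\mathcal P[\ell]$, with the basis $\mathrm e(h)$, where $h$ runs through any set of representatives of $\mathcal H/\Q\ell$. The derivation $\theta=z\,d/dz$ extends to it by $\theta\ell=1$ and $\theta\,\mathrm e(h)=\theta(h)\,\mathrm e(h)$.

The ring $\mathcal R(\kappa)$ is a subring of the universal Picard--Vessiot ring of $\bar\kappa((z))$. Hence it is a domain, and the field of $\theta$-constants of its fraction field is $\bar\kappa$ \cite[Section~3.2]{vdPS}. By the Hukuhara--Turrittin--Levelt theorem, which holds over any field of characteristic zero~\cite{Lev}, every system $\theta y=By$ over $\kappa((z))$ can be brought to Jordan form over $\mathcal P$. Consequently, it has a fundamental matrix with entries in $\mathcal R(\kappa)$.

\end{document}
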